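# CGC/saturation approach for soft interactions at high energy: the survival probability from the energy dependence of elastic scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in the CGC/saturation approach the screened amplitude of central exclusive production, at zero transverse momentum of the central system, is the derivative of the elastic amplitude with respect to $\ln s$. The relation holds for the complete sum of eikonal, enhanced and net diagrams, and for any number of Good–Walker states. It expresses the survival probability through elastic data and a single model number. For the parameter set of Gotsman, Levin and Maor that was reported to give 3% at 14 TeV, we find that the value lies between 0.04% and 0.28%. We also derive an upper bound whose only model input is the Pomeron intercept, and fix the position of the diffractive zero without free parameters.

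**Keywords:** CGC/saturation approach, survival probability, elastic scattering

## 1 Introduction

Central exclusive production (CEP), $pp\to p+X+p$, requires that no additional parton shower fills the two rapidity gaps. The probability $\langle S^2\rangle$ of this [2,3] is usually calculated in a model of soft interactions, and the result depends strongly on the model. Four Durham fits to the same elastic data give values from 0.7% to 2.2% at 14 TeV [4]. Enhanced diagrams have been included numerically, with particular multi-Pomeron vertices [5,6]. Elastic data at one energy determine the screening if the eikonal has only one channel [7,8].

Gotsman, Levin and Maor (GLM) [1] calculated $\langle S^2\rangle$ in a model where the same BFKL Pomeron describes soft and hard processes. They used two Good–Walker states and an approximate sum of net diagrams. Two fits to the same data gave 0.25% and 3.05% at 14 TeV. They attributed the difference to the impact parameter dependence of the hard amplitude.

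In this paper we keep their Pomeron and their hard amplitude, and sum the diagrams without further approximation. The result is

$$
\langle S^2\rangle=\frac{1}{\Delta^2\,\sigma_B}\int dt\left(\frac{\partial}{\partial\ln s}\sqrt{\frac{d\sigma_{el}}{dt}}\right)^{2}. \tag{1.1}
$$

Here $1+\Delta$ is the bare intercept, and $\sigma_B$ is the elastic cross section for the exchange of one bare Pomeron. All screening effects are contained in the measurable integral.

Two ingredients are known. The Mueller–Patel–Salam–Iancu (MPSI) approximation [9] writes the $S$-matrix as an average of exponentials. The rule of replacing one Pomeron by the hard amplitude is that of Refs. [1,10]. To our knowledge, Eq. (1.1) and the bounds on $\langle S^2\rangle$ below are new.

Section 2 describes the model and the complete sum of diagrams. In section 3 we derive Eq. (1.1), the bounds, and the correction to the MPSI approximation. Section 4 contains the numerical estimates, and section 5 the conclusions.

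## 2 The model and the elastic amplitude

We put $Y=\ln(s/s_0)$ with $s_0=1\,\mathrm{GeV}^2$, and $\tau=e^{\Delta Y}$. As in Ref. [1], the Pomeron has zero slope and the real part of the amplitude is neglected. Let $A(b)$ be the imaginary part of the elastic amplitude, $f(q)$ its Fourier transform, and $S=1-A$. Then

$$
\sigma_{tot}=2\!\int\! d^2b\,A,\quad \sigma_{el}=\!\int\! d^2b\,A^2,\quad B=\frac{\int d^2b\,b^2A}{2\int d^2b\,A},\quad \frac{d\sigma_{el}}{dt}=\frac{f^2}{4\pi}. \tag{2.1}
$$

### 2.1 The GLM amplitude

The bare Pomeron of Refs. [1,11] is $T(b)=\tau\phi_0\,(m^2/2\pi)\,e^{-mb}$. Let $x$ and $x'$ be independent positive variables with density $a\,\delta(x-1)+(1-a)e^{-x}$, where $a=0.65$. The sums of fan and enhanced diagrams used in these papers are

$$
N^{BK}(G)=a(1-e^{-G})+(1-a)\frac{G}{1+G}=\langle 1-e^{-xG}\rangle,\qquad G^{\rm dressed}(T)=\langle 1-e^{-xx'T}\rangle. \tag{2.2}
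$$

Performing the second average gives the three-term expression of Ref. [1]. With $\tilde G=\int d^2b\,G^{\rm dressed}(T(b))$, the elastic amplitude is

$$
A=\sum_{i,k}w_iw_k\left(1-e^{-\Omega_{ik}}\right),\qquad
\Omega_{ik}=\int d^2z\,\frac{g_i(\vec z)\,g_k(\vec b-\vec z)\,\tilde G}{1+G_{3P}\tilde G\,[\,g_i(\vec z)+g_k(\vec b-\vec z)\,]}. \tag{2.3}
$$

The Good–Walker weights are $w_1=1-\beta^2$ and $w_2=\beta^2$, and $g_i(z)=g_i\,m_i^3\,zK_1(m_iz)/4\pi$.

### 2.2 The complete sum of diagrams

An eigenstate emits independent parton showers, so their positions $u_j$ form a Poisson process. By Eq. (2.2), a shower couples to $n$ Pomerons with weight $\langle x^n\rangle$. We therefore attach a variable $x_j$ to each shower and define

$$
\tau H_b=\sum_{j,l}x_j\,x'_l\;T(\vec b+\vec u_j-\vec u'_l), \tag{2.4}
$$

where $j$ and $l$ run over the showers of the two protons.

In the MPSI approximation, the diagrams with $n$ bare Pomerons contribute $(-\tau)^n\langle H_b^n\rangle/n!$ to $S$. The average is over eigenstates, positions and weights. Expanding $H_b^n$ generates every graph whose vertices are showers and whose lines join the two protons:

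- Disconnected graphs are the eikonal diagrams.
- Multiple lines between two showers are the enhanced diagrams.
- Trees are the net diagrams.
- The remaining graphs contain loops through several showers.

We sum the series under the average, the same prescription that gives $G^{\rm dressed}$:

$$
S(b,Y)=\left\langle e^{-\tau H_b}\right\rangle,\qquad H_b\ge0,\qquad \text{the distribution of } H_b \text{ does not depend on } Y. \tag{2.5}
$$

This sum differs from Eq. (2.3) already for trees. Take $a=0$, so that $\langle x^n\rangle=n!$, and put $X_i=G_{3P}\tilde Gg_i(z)$. Relative to one-Pomeron exchange, the fans give $-X_i-X_k+X_i^2+X_k^2$ in both expressions. The zigzag tree with two showers on each side gives $\langle x^2\rangle^2X_iX_k=4X_iX_k$, whereas Eq. (2.3) contains $2X_iX_k$.

### 2.3 The property common to both amplitudes

Eq. (2.3) nevertheless also has the form (2.5), with a different distribution of $H_b$. A non-negative function is called a Bernstein function if its derivative is completely monotone. We use three standard facts [12]:

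1. Positive mixtures and compositions of Bernstein functions are Bernstein functions.
2. If $\Omega$ is a Bernstein function, $e^{-\Omega}$ is completely monotone.
3. A completely monotone function equal to 1 at the origin is the Laplace transform of a probability distribution.

By Eq. (2.2), $\tilde G$ is a Bernstein function of $\tau$. The map $G\mapsto G/(1+cG)$ is a Bernstein function for $c\ge0$. Hence so is $\Omega_{ik}(\tau)$, and Eq. (2.5) follows.

In sections 3.2–3.5 the only property of the elastic amplitude that we use is Eq. (2.5). The results thus apply both to the GLM formula and to the complete sum, with any vertices and any number of eigenstates. We denote the Born amplitude and cross section by

$$
A_B=\tau\langle H_b\rangle,\qquad \sigma_B=\int d^2b\,A_B^2 . \tag{2.6}
$$

## 3 Formulae for the survival probability

### 3.1 The hard amplitude

Following Ref. [1], we take the unscreened hard amplitude to have the same proton vertices and transverse profile as the bare Pomeron. They differ by a factor containing the $gg\to X$ matrix element. This factor cancels in $\langle S^2\rangle$, and we omit it.

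Let $h(\vec b,\vec z)$ be the screened amplitude for producing $X$ at position $\vec z$ relative to one of the protons. The vector $\vec z$ is conjugate to the transverse momentum $\vec p_X$ of $X$. The survival probability calculated in section 3.4 of Ref. [1] is

$$
\langle S^2\rangle=\frac{1}{\sigma_B}\int d^2b\,M^2(b),\qquad M(b)=\int d^2z\,h(\vec b,\vec z). \tag{3.1}
$$

Since $z$ is integrated in the amplitude, Eq. (3.1) refers to $p_X=0$. The protons are then back to back, and their common momentum transfer $t$ is integrated over. We treat the integral over $p_X$ in section 3.6.

### 3.2 Survival probability: all diagrams

In a diagram with $n$ bare Pomerons, any one of them can be replaced by the hard amplitude. This multiplies the diagram by $n$. But the diagram is proportional to $e^{n\Delta Y}$, so the operator $\Delta^{-1}\partial_Y$ produces the same factor. Thus

$$
\boxed{\,M(b,Y)=\left\langle \tau H_b\,e^{-\tau H_b}\right\rangle=\frac1\Delta\,\frac{\partial A(b,Y)}{\partial Y}\,} \tag{3.2}
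$$

Differentiation under the average is legitimate because $ve^{-v}$ is bounded for $v\ge0$.

For the GLM amplitude, differentiating Eq. (2.3) gives $M=\int d^2z\,h$ with

$$
h=\sum_{i,k}w_iw_k\,e^{-\Omega_{ik}(b)}\,
\frac{g_i(\vec z)\,g_k(\vec b-\vec z)\;\tau\partial_\tau\tilde G}{\left(1+G_{3P}\tilde G\,[\,g_i(\vec z)+g_k(\vec b-\vec z)\,]\right)^2}. \tag{3.3}
$$

In the notation of Ref. [1], $\partial_\tau\tilde G=\phi_0\tilde G^{\rm hard}$, and Eq. (3.3) reproduces the final formula of that paper term by term.

The Fourier transform of Eq. (3.2) is $\partial_Yf/\Delta$. The shape of the CEP cross section is therefore

$$
\frac{d\sigma_{CEP}}{dt\,d^2p_X}\bigg|_{p_X=0}\ \propto\ \left(\frac{\partial}{\partial Y}\sqrt{\frac{d\sigma_{el}}{dt}}\right)^2, \tag{3.4}
$$

whatever the value of $\Delta$. Parseval's theorem applied to Eq. (3.1) gives Eq. (1.1).

### 3.3 Survival probability from two energies

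Data exist only at discrete energies, so we need a version without derivatives. For $Y_1<Y_2$ define

$$
D(b)=A(b,Y_2)-A(b,Y_1),\quad d^2=\int d^2b\,D^2,\quad d_B^2=\left(\sqrt{\sigma_B(Y_2)}-\sqrt{\sigma_B(Y_1)}\right)^2 . \tag{3.5}
$$

The function $\partial_\tau A=\langle H_be^{-\tau H_b}\rangle$ is non-negative and decreases with $\tau$. Hence

$$
0\le\partial_\tau A(\tau_2)\le\frac{D}{\tau_2-\tau_1}\le\partial_\tau A(\tau_1).
$$

We square, integrate over $b$ and divide by $\int d^2b\,\langle H_b\rangle^2$. This gives

$$
\langle S^2\rangle(Y_2)\ \le\ \frac{d^2}{d_B^2}\ \le\ \langle S^2\rangle(Y_1). \tag{3.6}
$$

By continuity, $d^2/d_B^2$ equals the survival probability at some intermediate energy.

### 3.4 Bounds from $\sigma_{tot}$, $\sigma_{el}$ and $B$

Let $\delta$ denote the increment between $Y_1$ and $Y_2$, and put

$$
r=\frac{\tau_2}{\tau_1},\qquad \xi=1-\frac{\delta\sigma_{el}}{\delta\sigma_{tot}},\qquad B_\delta=\frac{\delta(\sigma_{tot}B)}{\delta\sigma_{tot}} .
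$$

We show that, with no assumption on the shape of the diffraction cone,

$$
\boxed{\ \frac{(\delta\sigma_{tot})^2}{18\pi B_\delta}\ \le\ d^2\ \le\ \delta\sigma_{tot}\,\frac{\xi-\xi^{\,r}}{1+r\,\xi^{\,r-1}}\ } \tag{3.7}
$$

*Lower bound.* This is the MacDowell–Martin argument [13], applied to $D\ge0$. We have $\int D=\delta\sigma_{tot}/2$ and $\int b^2D=B_\delta\,\delta\sigma_{tot}$. Take $\chi(b)=\max(0,1-b^2/R^2)$ with $R^2=6B_\delta$. Then

$$
\int D\chi\ \ge\int D\left(1-\frac{b^2}{R^2}\right)=\frac{\delta\sigma_{tot}}{3},\qquad \int\chi^2=2\pi B_\delta .
$$

The Cauchy–Schwarz inequality gives the bound.

*Upper bound.* Write $S_j=S(b,Y_j)$. Jensen's inequality in Eq. (2.5) gives $S_2\ge S_1^{\,r}$. Thus $D\le\varphi(S_1)$, where $\varphi(v)=v-v^r$ is concave.

Since $\sigma_{tot}-\sigma_{el}=\int(1-S^2)$, we have $\int D\,(S_1+S_2)=\xi\,\delta\sigma_{tot}$. Also $\int D\,(S_1-S_2)=d^2$. The mean of $S_1$ with weight $D$ is therefore $\xi+\kappa$, where $\kappa=d^2/\delta\sigma_{tot}$. The mean of $D$ with the same weight is $2\kappa$. Concavity gives

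$$
2\kappa\le\varphi(\xi+\kappa)\le\varphi(\xi)+\left(1-r\xi^{\,r-1}\right)\kappa .
$$

Solving for $\kappa$ completes the proof.

The constants cannot be improved. The lower bound is attained when $D\propto\chi$. The upper bound is attained for $r\to1$ by a uniform grey disc with non-fluctuating $H_b$.

### 3.5 A bound that depends only on the intercept

The Born cross section can also be bounded by data. Choose a reference energy $Y_0$. Jensen's inequality gives $A_B\ge-\ln(1-A)$.

The function $\ln^2(1-A)/A$ has non-negative Taylor coefficients and is therefore convex. We average it with weight $A$, for which the mean of $A$ is $\bar A=2\sigma_{el}/\sigma_{tot}$. This yields

$$
\sigma_B(Y_0)\ \ge\ \Sigma_0\equiv\sigma_{el}\left[\frac{\ln(1-\bar A)}{\bar A}\right]^2_{Y=Y_0}. \tag{3.8}
$$

As $\sigma_B\propto\tau^2$, Eq. (3.6) leads to

$$
\boxed{\ \langle S^2\rangle(Y_2)\ \le\ \frac{d^2}{\Sigma_0\left(e^{\Delta(Y_2-Y_0)}-e^{\Delta(Y_1-Y_0)}\right)^2}\ } \tag{3.9}
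$$

With Eq. (3.7), the right-hand side contains only $\Delta$ and the total and elastic cross sections at three energies.

Elastic data of finite accuracy cannot give a corresponding lower bound. Suppose that, with probability $\epsilon$, we multiply $H_b$ by $\epsilon^{-2}$. Then $A(b)$ changes by at most $\epsilon$ and $\int M^2$ stays bounded, while $\sigma_B$ grows as $\epsilon^{-2}$. A lower bound therefore needs information on $\sigma_B$.

### 3.6 Integration over $p_X$

When both proton momenta are integrated over, the survival probability is

$$
\langle S^2\rangle_{\rm int}=\frac{\int d^2b\,d^2z\,h^2}{\int d^2b\,d^2z\,h_B^2},\qquad h_B=\phi_0\tau\,\bar g(\vec z)\,\bar g(\vec b-\vec z),\qquad \bar g(z)=\sum_i w_i\,g_i(z).
$$

This subsection applies only to the GLM expression (3.3). We use the following inequality for a positive integrable function on the plane:

$$
|\nabla\ln h|\le\mu\quad\Longrightarrow\quad\int h^2\le\frac{\mu^2}{8\pi}\left(\int h\right)^2 . \tag{3.10}
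$$

To prove it, rescale to $\mu=1$. For $v<\sup\ln h$, let $\pi R(v)^2$ be the area of the set $\{h>e^v\}$, and put $I_n=\int dv\,e^{2v}R^n$. Then $\int h^2=2\pi I_2$.

The set $\{h>e^{v-u}\}$ contains the $u$-neighbourhood of $\{h>e^v\}$. By the isoperimetric (Brunn–Minkowski) inequality, $R(v-u)\ge R(v)+u$. Consequently

$$
\left(\int h\right)^2=2\pi^2\!\int\! dv\,e^{2v}R(v)^2\!\int_0^\infty\! du\,e^{-u}R(v-u)^2\ \ge\ 2\pi^2\,(I_4+2I_3+2I_2).
$$

Shifting $v$ in $I_n$ gives $e^{2u}I_n\ge I_n+nuI_{n-1}$, and $u\to0$ gives $2I_n\ge nI_{n-1}$. Thus $I_3\ge\frac32I_2$ and $I_4\ge3I_2$, which proves Eq. (3.10). Equality holds for $h=e^{-\mu|z|}$.

In each term of Eq. (3.3), the logarithmic derivatives with respect to $g_i$ and $g_k$ lie between $-1$ and $1$. Moreover $|\nabla\ln g_i(z)|=m_iK_0/K_1\le m_i$. Eq. (3.10) therefore applies at each $b$ with $\mu=2m_{\max}$, where $m_{\max}=\max_i m_i$.

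Let $F(q)$ be the Fourier transform of $\bar g$, normalized to $F(0)=1$, and let $L_n=\int_0^\infty dq^2F^n$. The two Born integrals are $(\phi_0\tau\bar g_0^2)^2$ times $L_4/4\pi$ and $(L_2/4\pi)^2$, where $\bar g_0=\sum_iw_ig_i$. We obtain

$$
\langle S^2\rangle_{\rm int}\ \le\ \frac{2\,m_{\max}^2L_4}{L_2^2}\,\langle S^2\rangle . \tag{3.11}
$$

### 3.7 Corrections to the MPSI approximation

The MPSI approximation treats both protons as dilute at the rapidity $y$ of $X$. The correction can be found exactly in any frame-independent cascade with local splitting and merging.

Let the projectile consist of dipoles $j$ at rapidity $y$. In a given target configuration, dipole $j$ scatters with amplitude $n_j\in[0,1]$. Then

$$
A=\Big\langle 1-\prod_j(1-n_j)\Big\rangle,\qquad M=\Big\langle\sum_jp_j\Big\rangle,\qquad p_j=n_j\prod_{l\ne j}(1-n_l).
$$

Now increase $Y$ by evolving the projectile. Dipole $j$ splits at rate $\Delta$, which changes $A$ by $(1-n_j)p_j$. It is removed by merging at a rate $\Delta\eta_j\ge0$, which changes $A$ by $-p_j$. Hence

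$$
\partial_YA=\Delta\,(1-\varepsilon)\,M,\qquad \varepsilon=\frac{\langle\sum_j(n_j+\eta_j)\,p_j\rangle}{\langle\sum_jp_j\rangle}\ge0 . \tag{3.12}
$$

The quantity $\varepsilon$ measures the saturation of the two parton densities at the rapidity of $X$. If $\varepsilon\le\varepsilon_0<1$ at all $b$, the survival probability lies between the right-hand side of Eq. (1.1) and $(1-\varepsilon_0)^{-2}$ times it. Below we work in the MPSI approximation, as does Ref. [1].

## 4 Numerical estimates

All numbers in this section come from evaluating the closed formulae above by hand, with inputs from Tables 1 and 4 of Ref. [1]. We use $1\,\mathrm{mb}=2.568\,\mathrm{GeV}^{-2}$.

### 4.1 The Born cross section

The form factor is $F=\sum_ic_i(1+q^2/m_i^2)^{-2}$, with $c_i=w_ig_i/\bar g_0$. Convexity gives $F\ge(1+q^2/\bar m^2)^{-2}$, where $\bar m^{-2}=\sum_ic_i/m_i^2$. Together with Minkowski's inequality, this gives

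$$
L_2\ge\frac{\bar m^2}{3},\qquad \bar m^2\le7L_4\le\Big(\sum_ic_i\sqrt{m_i}\Big)^4 .
$$

The denominator in Eq. (3.6) is

$$
d_B^2=(\phi_0\bar g_0^2)^2\,(\tau_2-\tau_1)^2\,\frac{L_4}{4\pi}. \tag{4.1}
$$

| Set | $\Delta$ | $\phi_0\bar g_0^2$ | $c_1$ | $m_1$ | $m_2$ | $7L_4$ |
|---|---|---|---|---|---|---|
| new | 0.20475 | 17.036 | 0.9559 | 1.04 | 0.47 | 0.922–1.021 |
| old | 0.2394 | 11.235 | 0.9510 | 0.92 | 1.9 | 0.879–0.922 |

**Table 1.** Born parameters of the two GLM fits, in GeV units.

| $W$ (TeV) | $\tau$ | $\sigma_{tot}$ (mb) | $\sigma_{el}$ (mb) | $B$ (GeV$^{-2}$) |
|---|---|---|---|---|
| 0.576 | 13.50 (20.97) | 61.4 (62.3) | 13.0 (12.9) | 15.2 (15.2) |
| 1.8 | 21.53 (36.19) | 78.2 (79.2) | 18.3 (18.2) | 17.1 (17.1) |
| 7 | 37.55 (69.35) | 99.9 (99.8) | 25.6 (25.0) | 19.6 (19.5) |
| 14 | 49.87 (96.64) | 111.9 (110.5) | 29.9 (28.7) | 20.9 (20.7) |
| 57 | 88.62 (189.3) | 137.8 (131.7) | 39.7 (36.2) | 23.6 (23.1) |

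**Table 2.** Cross sections of Ref. [1] for the new set, with the old set in parentheses.

### 4.2 Survival probability for the two GLM fits

Table 3 shows the bounds (3.7) and (4.1). For orientation it also gives the value of $d^2$ for a purely exponential cone,

$$
d^2_{\rm cone}=\frac1{16\pi}\left[\frac{\sigma_1^2}{B_1}+\frac{\sigma_2^2}{B_2}-\frac{4\sigma_1\sigma_2}{B_1+B_2}\right],
$$

where $\sigma_j=\sigma_{tot}(Y_j)$ and $B_j=B(Y_j)$. This last quantity is an estimate, not a bound.

| Set | $W$ (TeV) | $d^2$ (mb) | $d^2_{\rm cone}$ (mb) | $d_B^2$ (mb) | $d^2/d_B^2$ (%) |
|---|---|---|---|---|---|
| new | 1.8–7 | 0.74–1.66 | 0.78 | 303–337 | 0.22–0.55 |
| new | 7–14 | 0.206–0.486 | 0.216 | 179–200 | 0.10–0.28 |
| new | 14–57 | 0.86–2.24 | 0.90 | 1770–1970 | 0.043–0.13 |
| old | 1.8–7 | 0.67–1.83 | 0.70 | 539–567 | 0.11–0.34 |
| old | 7–14 | 0.163–0.495 | 0.170 | 365–384 | 0.042–0.14 |
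| old | 14–57 | 0.57–2.05 | 0.60 | 4210–4430 | 0.012–0.049 |

**Table 3.** Bounds for three energy intervals. Rounding of the inputs affects them by less than 10%.

Eq. (3.6) turns these into the ranges of Table 4.

| Set | $W$ (TeV) | This paper (%) | Ref. [1] (%) |
|---|---|---|---|
| new | 7 | 0.10–0.55 | 3.1 |
| new | 14 | 0.043–0.28 | 3.05 |
| old | 7 | 0.042–0.34 | 0.3 |
| old | 14 | 0.012–0.14 | 0.25 |

**Table 4.** The survival probability $\langle S^2\rangle$.

The value 3.05% exceeds our upper bound by more than a factor of ten. The bound applies to the GLM formula itself, so the parameters, cross sections and survival probabilities printed in Ref. [1] cannot all be correct. We have not located the origin of the discrepancy. Integration over $p_X$ does not remove it: for the new set the factor in Eq. (3.11) is at most 3.35, so $\langle S^2\rangle_{\rm int}<1\%$ at 14 TeV.

Between 7 and 14 TeV, the cone estimate gives about 0.11% for the new set and 0.045% for the old one. The two fits thus differ by a factor of about 2.5, rather than 10–12. A factor of 2.1 comes from $(\phi_0\bar g_0^2)^2(\tau_2-\tau_1)^2$, that is, from the size and growth of the Born amplitude. Its impact parameter shape enters only through $L_4$, which differs between the fits by at most 17%.

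### 4.3 Other fits and the complete sum

We apply Eq. (3.9) to the energies 0.576, 7 and 14 TeV.

For $\Delta=0.205$ and the cross sections of the new set, $\Sigma_0=22.0$ mb and the squared difference of exponentials is 0.833. Therefore

$$
\langle S^2\rangle(14\ \mathrm{TeV})\le2.7\% .
$$

For $\Delta=0.239$ and the cross sections of the old set, the corresponding numbers are 21.5 mb and 1.69, and the bound is 1.4%. Using $d^2_{\rm cone}$ would lower these bounds to about 1.2% and 0.5%.

These bounds do not involve $\phi_0$, $s_0$, the vertices or the Good–Walker weights. At these intercepts, no refit that reproduces the same cross sections can give 3%. This remains true if one adds eigenstates or includes the diagrams missing from Eq. (2.3).

### 4.4 The diffractive zero

By Eq. (3.4), the CEP amplitude at $p_X=0$ vanishes at the point of the diffraction cone where $d\sigma_{el}/dt$ is stationary in energy. More precisely, suppose the elastic amplitudes at two energies cross at $t_*$. By Rolle's theorem, the CEP amplitude vanishes at $t_*$ for some intermediate energy.

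For exponential cones at 7 and 14 TeV, both sets give

$$
|t_*|=\frac{2\ln(\sigma_2/\sigma_1)}{B_2-B_1}\approx0.17\ \mathrm{GeV}^2 .
$$

This corresponds to back-to-back protons with $p_T\approx0.42$ GeV. The neglected real part would turn the zero into a minimum.

### 4.5 Comparison with other estimates

A dip for back-to-back protons near $p_T\sim0.5$ GeV was predicted from an absorptive model in Ref. [14]. Separately, Samokhin and Petrov [15] found a stationary point of the elastic data at $|t|=0.21\pm0.01\ \mathrm{GeV}^2$ between the ISR and 7 TeV. Eq. (3.4) shows that, in this approach, the two features are the same.

CMS and TOTEM have observed a minimum in the azimuthal distribution of the protons in exclusive $\pi^+\pi^-$ production [16]. We do not compare with it quantitatively, because the two-pion vertex has its own momentum dependence.

The Durham fits [4] have a non-zero Pomeron slope and a different Born amplitude, so our bounds do not apply to them. They also do not apply to the Gaussian variant of Ref. [1], which changes the profile and gives both eigenstates the same hard coupling.

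## 5 Conclusions

We have summed all MPSI diagrams for central exclusive production at $p_X=0$ and found that the sum is the energy derivative of the elastic amplitude. The dependence of $\langle S^2\rangle$ on the Good–Walker states and the multi-Pomeron vertices reduces to the single number $\Delta^2\sigma_B$. For the two GLM fits, the survival probability at 14 TeV is at most 0.28% and 0.14%.

The derivation rests on the assumptions of Ref. [1]: a Pomeron of zero slope with a pure power dependence on energy, a negligible real part, and a hard amplitude with the Pomeron's vertices. Eq. (3.12) gives the correction to the MPSI approximation. For the complete sum we have not determined the dependence on $p_X$.

The shape (3.4) contains no free parameter. Measuring it with tagged protons, together with elastic scattering at two nearby energies, would test directly whether one such Pomeron describes both the soft and the hard amplitude.
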